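\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\TV}{\operatorname{TotVar}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Nonlocal traffic models with monotone kernels]{Nonlocal traffic models with monotone kernels:\\ strong singular limit and convergence rates without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local limit of nonlocal traffic models in which the speed depends on a downstream average of the density. Colombo, Crippa, Marconi and Spinolo proved that this average converges strongly to the entropy solution, with rate $\sqrt\ee$, if the kernel is convex and the datum has bounded variation. We prove strong convergence for every monotone kernel, every non-increasing Lipschitz velocity and every datum with values in $[0,1]$. For data of bounded variation and kernels with finite first moment we obtain an algebraic rate. If the velocity is smooth with negative derivative, we recover the optimal rate $\sqrt\ee$ for all kernels with finite second moment whose derivative is not purely singular. For the constant kernel and any velocity we obtain the same rate, locally, up to a logarithm. A counter-example shows that the density itself may converge only weakly.
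\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the limit $\ee\to0^+$ in the Cauchy problems
\begin{equation}\label{e:nlc}
\begin{cases}\partial_tu_\ee+\partial_x[V(w_\ee)u_\ee]=0\\ u_\ee(0,\cdot)=u_0,\end{cases}
\qquad w_\ee:=u_\ee\ast\eta_\ee,\qquad \eta_\ee(x):=\frac1\ee\eta\Big(\frac x\ee\Big),
\end{equation}
where the convolution acts on the space variable. The expected limit is the entropy admissible solution $\bar u$, in the sense of Kru\v{z}kov~\cite{Kr}, of
\begin{equation}\label{e:cl}
\begin{cases}\partial_t\bar u+\partial_xf(\bar u)=0\\ \bar u(0,\cdot)=u_0,\end{cases}
\qquad f(a):=aV(a).
\end{equation}
The question of convergence was raised in~\cite{ACT}, and without structural assumptions the answer is negative~\cite{CCS}. We work in the usual setting of traffic models, see~\cite{BG}. The unknown is a normalized car density, so that
\begin{equation}\label{e:u0}
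u_0\in L^\infty(\R),\qquad 0\le u_0\le1.
\end{equation}
Heavier traffic is slower, that is
\begin{equation}\label{e:V}
V\in\mathrm{Lip}(\R),\qquad V'\le0\ \text{ on }[0,1].
\end{equation}
Drivers react only to the cars in front of them, and most of all to the nearest ones:
\begin{equation}\label{e:eta}
\eta\in L^1(\R)\cap L^\infty(\R),\quad \operatorname{supp}\eta\subseteq\R_-,\quad\eta\ge0,\quad \eta\text{ non-decreasing on }\R_-,\quad\int_\R\eta=1.
\end{equation}

For the exponential kernel the limit was justified in~\cite{BS1,BS2,CCDKP}. The total variation of $u_\ee$ can blow up~\cite{CCMS21}, and the idea of estimating $w_\ee$ instead comes from~\cite{CCDKP}. Our starting point is the work of Colombo, Crippa, Marconi and Spinolo~\cite{CCMS}. They show that, if $\eta$ is \emph{convex} on $\R_-$ and $\TV u_0<+\infty$, then $\TV w_\ee(t,\cdot)$ does not increase and $w_\ee\to\bar u$ in $L^1_\loc$. If $\eta$ also has finite first moment, they obtain
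\begin{equation}\label{e:sharp}
\|w_\ee(t,\cdot)-\bar u(t,\cdot)\|_{L^1(\R)}\le C(\eta,V)\big[\ee+\sqrt{\ee t}\,\big]\TV u_0\qquad\text{for }\ee,t>0.
\end{equation}
They also show that the total variation of $w_\ee$ may increase if $\eta$ is the constant kernel $\mathbf 1_{]-1,0[}$.

Two later works go beyond convex kernels. Coclite, De Nitti and Huang~\cite{CDH} prove by compensated compactness that $w_\ee\to\bar u$ in $L^1_\loc(\R_+\times\R)$, with no rate. They assume that $u_0\in L^1(\R)$, that $f$ is affine on no interval, and that either $\eta'>0$ a.e.\ on $\R_-$, or $\eta=\mathbf 1_{]-1,0[}$ and $V(a)=1-a$. The first alternative excludes all compactly supported kernels. Keimer and Pflug~\cite{KP} use the Hamilton--Jacobi equation for the primitive of $u_\ee$. They obtain \emph{weak}$^\ast$ convergence in a setting that contains \eqref{e:u0}--\eqref{e:eta}, and quantify it for convex or concave fluxes.

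We prove strong convergence under \eqref{e:u0}--\eqref{e:eta} alone, and we establish $L^1$ rates for non-convex kernels. Our first result takes the place of the total variation bound.

\begin{theorem}\label{t:osc}
Assume \eqref{e:u0}, \eqref{e:V} and \eqref{e:eta}. For every $T,R>0$ there is a constant $C_{T,R}$, depending only on $\eta,V,T,R$, such that for all $h>0$ and $\ee\in\,]0,1]$
\begin{equation}\label{e:osc}
\int_0^T\!\!\int_{-R}^Ru_\ee(t,x+h)\,\big|V(w_\ee(t,x+h))-V(w_\ee(t,x))\big|^2\,dx\,dt\le C_{T,R}\,\frac h{\sqrt\ee}.
\end{equation}
\end{theorem}

The entropy dissipation computed in~\cite{CCMS}, and used as an a priori estimate in~\cite{CDH}, only involves increments $h$ with $-h/\ee$ in the support of $\eta'$. For the constant kernel this is the single increment $h=\ee$. Estimate~\eqref{e:osc} controls \emph{every} increment of order $\ee$, whatever the kernel. It follows from an interaction identity of div-curl type, similar in spirit to the one in~\cite{GP}, and it leads to our main convergence result.

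\begin{theorem}\label{t:conv}
Assume \eqref{e:u0}, \eqref{e:V} and \eqref{e:eta}. Then, as $\ee\to0^+$, $u_\ee$ converges to $\bar u$ weakly$^\ast$ in $L^\infty(\R_+\times\R)$ and
\begin{equation}\label{e:conv}
e_\ee(T,R):=\sup_{t\in[0,T]}\int_{-R}^R|w_\ee(t,x)-\bar u(t,x)|\,dx\longrightarrow0\qquad\text{for every }T,R>0.
\end{equation}
If in addition $\TV u_0<+\infty$ and $\xi\eta(\xi)\in L^1(\R)$, then
\begin{equation}\label{e:rate}
e_\ee(T,R)\le C_{T,R}\,(1+\TV u_0)\,\ee^{1/8}\qquad\text{for every }\ee\in\,]0,1].
\end{equation}
\end{theorem}

For non-degenerate velocities, such as $V(a)=1-a$, the full estimate~\eqref{e:sharp} holds without convexity.

\begin{theorem}\label{t:sharp}
Assume \eqref{e:u0}, \eqref{e:V}, \eqref{e:eta}, $\TV u_0<+\infty$ and
\begin{equation}\label{e:V2}
V\in C^3([0,1]),\qquad V'<0\ \text{ on }[0,1].
\end{equation}
\begin{itemize}
\item[i)] For all $\ee,t>0$ we have $\ee\int_0^t\int_\R|\partial_xw_\ee|^2\,dx\,ds\le C(\eta,V)\,t\TV u_0$. If $\xi\eta(\xi)\in L^1(\R)$, then \eqref{e:rate} holds with $\ee^{1/4}$ in place of $\ee^{1/8}$.
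\item[ii)] Suppose that $\xi^2\eta(\xi)\in L^1(\R)$ and that the pointwise derivative $\eta'$ is positive on a set of positive measure. Then \eqref{e:sharp} holds, and
\begin{equation}\label{e:uw}
\int_0^t\!\!\int_\R|u_\ee-w_\ee|^2\,dx\,ds\le C(\eta,V)\,\ee\,t\TV u_0\qquad\text{for all }\ee,t>0.
\end{equation}
\end{itemize}
\end{theorem}

Item ii) covers, for instance, Gaussian, parabolic, trapezoidal and truncated exponential kernels. Among piecewise $C^1$ kernels with finite second moment, it leaves out only step functions. Vacuum is allowed, and the order $\sqrt{\ee t}$ is optimal for each such pair $(\eta,V)$, see \S\ref{ss:opt}. By~\eqref{e:uw} the density $u_\ee$ also converges strongly; for convex kernels this was shown in~\cite{DH}.

The most common step kernel is the constant one. Although $\TV w_\ee$ can increase in this case, the variation \emph{at scale} $\ee$ cannot. This gives an almost square-root rate for every velocity.

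\begin{theorem}\label{t:const}
Assume \eqref{e:u0}, \eqref{e:V}, $\TV u_0<+\infty$ and $\eta=\mathbf 1_{]-1,0[}$. Then the function
\begin{equation}\label{e:tve}
t\mapsto\frac1\ee\int_\R|w_\ee(t,x+\ee)-w_\ee(t,x)|\,dx
\end{equation}
is non-increasing and bounded by $\TV u_0$. Moreover,
\begin{equation}\label{e:log}
e_\ee(T,R)\le C_{T,R}\,(1+\TV u_0)\sqrt{\ee|\log\ee|}\qquad\text{for every }\ee\in\,]0,1/2].
\end{equation}
\end{theorem}

Finally, the weak$^\ast$ convergence of $u_\ee$ in Theorem~\ref{t:conv} cannot be upgraded. The constant kernel is known to admit undamped $\ee$-periodic waves~\cite{HD}. We show that a fixed Riemann datum can generate such oscillations.

\begin{theorem}\label{t:cex}
Let $\eta=\mathbf 1_{]-1,0[}$, $V(a)=\min\{1,2(1-a)\}$ and $u_0=\frac34\mathbf 1_{]-\infty,0[}+\frac14\mathbf 1_{]0,+\infty[}$. Then
\[
\liminf_{\ee\to0^+}\int_{3t/4}^t|u_\ee(t,x)-\bar u(t,x)|\,dx\ge\frac t{16}\qquad\text{for every }t>0.
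\]
In particular, no sequence $u_{\ee_n}$ with $\ee_n\to0^+$ converges strongly in $L^1_\loc(\R_+\times\R)$.
\end{theorem}

We do not claim that the exponents $1/8$ and $1/4$, or the logarithm in~\eqref{e:log}, are optimal. We leave open whether~\eqref{e:sharp} holds for all velocities~\eqref{e:V} and all kernels~\eqref{e:eta} with finite first moment.

\subsection*{Paper outline}
Section~\ref{s:p} collects preliminary material. Sections \ref{s:osc}--\ref{s:cex} contain the proofs of Theorems \ref{t:osc}--\ref{t:cex}, in this order.

\subsection*{Notation}
\begin{itemize}
\item In the proofs we write $u,w$ for $u_\ee,w_\ee$, and we set $v:=V(w)$, $w_0:=w(0,\cdot)$.
\item $g^h(x):=g(x+h)$ is a translation in space, and $g^+$ is the positive part of $g$.
\item $\gamma(z):=\eta(-z)$ for $z>0$, and $m_1:=\int_0^\infty z\gamma(z)\,dz\in\,]0,+\infty]$.
\item $\Lambda:=1+\|V\|_{L^\infty(0,1)}+\|V'\|_{L^\infty(0,1)}$. It bounds $|V|$, $|V'|$ and $|f'|$ on $[0,1]$.
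\item $C,c$ are positive constants depending only on $\eta$ and $V$, while $C_{T,R}$ may also depend on $T,R$. Their values can change from line to line.
\item $\rho_\delta(x):=\delta^{-1}\rho(x/\delta)$, where $\rho\in C_c^\infty(]-1,1[)$ is a fixed probability density.
\end{itemize}

\section{Preliminary results}\label{s:p}
Assumptions \eqref{e:u0}--\eqref{e:eta} are in force from now on. For the next statement see~\cite{CDKP}, \cite[Proposition 2.1, Corollary 2.2]{CCMS} and \cite[\S2]{KP}.

\begin{proposition}\label{p:wp}
Problem~\eqref{e:nlc} has exactly one bounded distributional solution $u$. It belongs to $C^0(\R_+,L^1_\loc(\R))$ and satisfies $\operatorname{ess\,inf}u_0\le u\le\operatorname{ess\,sup}u_0$. The function $w$ obeys the same bounds and is Lipschitz continuous on $\R_+\times\R$.
\end{proposition}

We also use the classical properties of entropy solutions~\cite{Kr,Daf}. We have $0\le\bar u\le1$, $\bar u\in C^0(\R_+,L^1_\loc(\R))$ and
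\begin{equation}\label{e:kr}
\partial_t|\bar u-k|+\partial_xq(\bar u,k)\le0\quad\text{for all }k,\qquad q(a,k):=\sign(a-k)[f(a)-f(k)].
\end{equation}
The solution operator is an $L^1$ contraction, does not increase the total variation, and has propagation speed at most $\Lambda$.

By~\eqref{e:eta} there is a positive measure $\mu$ on $]0,+\infty[$ with $\gamma(z)=\mu(]z,+\infty[)$ for a.e.\ $z$. Its mass is $\eta(0^-)<+\infty$, and $\int z\,d\mu=1$, $\int z^2d\mu=2m_1$. For $g\in L^\infty(\R)$ we set
\[
Ag:=g\ast\eta_\ee=\int_0^\infty\gamma(z)g^{\ee z}\,dz,\qquad Lg:=\frac1\ee\int(g^{\ee z}-g)\,d\mu(z).
\]
Fubini's theorem gives $Ag(x)=\ee^{-1}\int\int_x^{x+\ee z}g(y)\,dy\,d\mu(z)$, so that $\partial_xAg=Lg$. Hence, almost everywhere,
\begin{equation}\label{e:w}
\partial_xw=Lu,\qquad\partial_tw=-L(uv),\qquad M:=\partial_tw+v\,\partial_xw=-\frac1\ee\int u^{\ee z}(v^{\ee z}-v)\,d\mu(z).
\end{equation}
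Let $X$ be the flow of the Lipschitz field $v$, that is $\partial_tX=v(t,X)$ and $X(0,x)=x$. The map $X(t,\cdot)$ is increasing and bi-Lipschitz, $|X(t,x)-x|\le\Lambda t$, and for a.e.\ $x$
\begin{equation}\label{e:flow}
u(t,X(t,x))\,\partial_xX(t,x)=u_0(x),\qquad\log\partial_xX(t,x)=\int_0^t\partial_xv(s,X(s,x))\,ds.
\end{equation}

Limits at infinity of $L^\infty$ functions are always meant as essential limits. Averages of translates, such as $A$, preserve them.

\begin{lemma}\label{l:inf}
Let $\TV u_0<+\infty$ and $u_\pm:=\lim_{x\to\pm\infty}u_0(x)$. For every $t\ge0$, the functions $u(t,\cdot)$, $w(t,\cdot)$ and $\bar u(t,\cdot)$ tend to $u_\pm$ at $\pm\infty$.
\end{lemma}
\begin{proof}
Let $d_\pm(t):=\limsup_{x\to\pm\infty}|u(t,x)-u_\pm|$. Then $\limsup_{x\to\pm\infty}|Lu(t,x)|\le Cd_\pm(t)/\ee$. By \eqref{e:w} and \eqref{e:flow},
\[
|u(t,X(t,x))-u_0(x)|\le\Lambda\int_0^t|Lu|(s,X(s,x))\,ds.
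\]
Therefore $d_\pm(t)\le C\ee^{-1}\int_0^td_\pm(s)\,ds$, and $d_\pm\equiv0$ by Gr\"onwall's lemma. The claim for $w=Au$ follows. The claim for $\bar u$ is due to the finite propagation speed.
\end{proof}

We close with some elementary bounds. Let $g$ have bounded variation, and let $\Pi$ be bounded and Lipschitz continuous. Then
\begin{gather}
\|g^h-g\|_{L^1}\le|h|\TV g,\qquad\|Ag-g\|_{L^1}\le m_1\ee\TV g,\qquad\TV Ag\le\TV g,\label{e:bv}\\
\Big|\int_a^bg\,\Pi'\,dx\Big|\le2\|\Pi\|_{L^\infty}\TV g+\|g\|_{L^\infty}|\Pi(b)-\Pi(a)|.\label{e:parts}
\end{gather}
For the last one, write $g=[g-g(a^+)]+g(a^+)$ and integrate by parts.

\section{Proof of Theorem~\ref{t:osc}}\label{s:osc}
For $a,b\in[0,1]$ we define $I(a):=\int_0^aV$, $K(a):=\int_0^aI$, $J(a):=I(a)-aV(a)$ and, as in \cite[\S4]{CCMS},
\[
H(a,b):=\int_a^b[V(s)-V(b)]\,ds=J(b)-I(a)+aV(b).
\]
Since $V$ is non-increasing, $H(a,b)$ is the integral of $|V(s)-V(b)|$ over the interval with endpoints $a$ and $b$. There $|V(s)-V(b)|\ge(|V(a)-V(b)|-\Lambda|s-a|)^+$, whence
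\begin{equation}\label{e:H}
H(a,b)\ge\frac1{2\Lambda}|V(a)-V(b)|^2.
\end{equation}
Subtracting $uH(w,w)=0$ from $u^hH(w,w^h)$ we find
\begin{equation}\label{e:star}
u^hH(w,w^h)=\big[(uJ(w))^h-uJ(w)\big]-I(w)\big[u^h-u\big]+w\big[(uv)^h-uv\big].
\end{equation}
We use this identity twice.

\smallskip\noindent{\sc Step 1:} we recover the dissipation bound of \cite{CCMS,CDH}. Set
\[
D:=\frac1\ee\int u^{\ee z}H(w,w^{\ee z})\,d\mu(z)\ge0.
\]
Take $h=\ee z$ in~\eqref{e:star} and integrate against $\mu/\ee$. By~\eqref{e:w},
\begin{equation}\label{e:D}
D=L(uJ(w))-I(w)\partial_xw-w\,\partial_tw=\partial_x\big[A(uJ(w))-K(w)\big]-\partial_t\frac{w^2}2.
\end{equation}
The functions under the derivatives are bounded by $C$, so $\int_0^T\int_{-R}^RD\le C_{T,R}$. From \eqref{e:w}, \eqref{e:H}, the bound $u\le1$ and the Cauchy--Schwarz inequality we get $M^2\le CD/\ee$. Thus
\begin{equation}\label{e:M}
\int_0^T\!\!\int_{-R}^R|M|\,dx\,dt\le\frac{C_{T,R}}{\sqrt\ee}.
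\end{equation}

\noindent{\sc Step 2:} we treat an arbitrary $h>0$. Let $P(t,x):=\int_x^{x+h}u(t,y)\,dy$. Then $0\le P\le h$, $\partial_xP=u^h-u$ and, by~\eqref{e:nlc}, $\partial_tP=uv-(uv)^h$. In particular, $P$ is Lipschitz continuous. The last two terms in~\eqref{e:star} equal $-I(w)\partial_xP-w\,\partial_tP$. Since $M=\partial_tw+\partial_xI(w)$, we obtain
\[
u^hH(w,w^h)=PM-\partial_t[Pw]+\partial_x\Big[\int_x^{x+h}uJ(w)\,dy-P\,I(w)\Big].
\]
Both square brackets are bounded by $Ch$. Integrating over $]0,T[\,\times\,]-R,R[$ and using~\eqref{e:M}, we bound the integral of the left-hand side by $C_{T,R}\,h(\ee^{-1/2}+1)$. Together with~\eqref{e:H} this gives~\eqref{e:osc}.\qed

\section{Proof of Theorem~\ref{t:conv}}\label{s:conv}
We compare $w$ with $\bar u$ by Kuznetsov's method~\cite{Ku}. As in~\cite{BP}, only the modulus of continuity of $\bar u$ is needed.

\subsection{Entropy inequalities}
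The next lemma is a closed-form version of the entropy estimate in \cite[Proposition 5.1]{CCMS}. The exact form of the remainder matters in \S\ref{s:sharp}.

\begin{lemma}\label{l:ent}
For $k\in[0,1]$ set $Q_k:=w\,|v-V(k)|-A\big(u\,|v-V(k)|\big)$. Then
\begin{equation}\label{e:ent}
\partial_t|w-k|+\partial_x\big[q(w,k)+Q_k\big]\le0,\qquad|Q_k|\le E:=\int_0^\infty\gamma(z)\,u^{\ee z}|v^{\ee z}-v|\,dz.
\end{equation}
\end{lemma}
\begin{proof}
Let $g:=u[V(k)-v]$. By~\eqref{e:w}, $\partial_tw+V(k)\partial_xw=Lg$. The monotonicity of $V$ gives $\sign(w-k)\,g=|g|$, and hence $\sign(w-k)\,Lg\le L|g|$. Therefore
\[
\partial_t|w-k|+\partial_x\big[V(k)|w-k|-A|g|\big]\le0.
\]
This is the first claim, because $q(w,k)=V(k)|w-k|-w|v-V(k)|$. For the second, use $w=Au$ to write $Q_k=\int_0^\infty\gamma(z)u^{\ee z}\big(|v-V(k)|-|v^{\ee z}-V(k)|\big)dz$.
\end{proof}

\begin{lemma}\label{l:dou}
Let $t,\delta>0$, and let $\zeta\ge0$ be Lipschitz continuous with compact support in $[0,t]\times\R$. The function $G(s):=\iint|w(s,x)-\bar u(s,y)|\,\rho_\delta(x-y)\zeta(s,x)\,dx\,dy$ satisfies
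\begin{equation}\label{e:dou}
\begin{split}
G(t)-G(0)\le{}&\int_0^t\!\!\iint\Big[|w-\bar u|\,\partial_s\zeta+\big(q(w,\bar u)+Q_{\bar u}\big)\partial_x\zeta\Big]\rho_\delta(x-y)\,dx\,dy\,ds\\
&+\int_0^t\!\!\iint Q_{\bar u}\,\zeta\,\rho_\delta'(x-y)\,dx\,dy\,ds.
\end{split}
\end{equation}
Here $w$ and $\zeta$ are evaluated at $(s,x)$, $\bar u$ at $(s,y)$, and $Q_{\bar u}$ stands for $Q_{\bar u(s,y)}(s,x)$.
\end{lemma}
\begin{proof}
Take the test function $\chi(s)\zeta(s,x)\rho_\delta(x-y)\rho_\nu(s-s')$, with $0\le\chi\in C_c^\infty(]0,t[)$ and $\nu$ small. Use it in~\eqref{e:ent}, in the variables $(s,x)$, with $k=\bar u(s',y)$. Use it also in~\eqref{e:kr}, in the variables $(s',y)$, with $k=w(s,x)$. Integrate in the remaining variables and add. The derivatives of $\rho_\nu$ cancel, and so do those of $\rho_\delta$, except the one multiplying $Q$. Since $Q_k$ is Lipschitz continuous in $k$ and $\bar u\in C^0(\R_+,L^1_\loc)$, we can let $\nu\to0^+$ and then $\chi\to\mathbf 1_{]0,t[}$.
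\end{proof}

\subsection{Conclusion of the proof}
{\sc Step 1:} we derive an error estimate. Set $R':=R+1+\Lambda T$ and
\[
\omega(\delta):=\sup_{t\le T,\ |h|\le\delta}\int_{-R'}^{R'}|\bar u(t,x+h)-\bar u(t,x)|\,dx.
\]
For $t\le T$ and $\delta\le1$, apply Lemma~\ref{l:dou} with $\zeta(s,x):=\min\{1,(R+1+\Lambda(t-s)-|x|)^+\}$. We have $\partial_s\zeta+\Lambda|\partial_x\zeta|=0$, $|q(w,\bar u)|\le\Lambda|w-\bar u|$ and $|Q_{\bar u}|\le E$. It follows that
\begin{equation}\label{e:err}
e_\ee(T,R)\le\int_{-R'}^{R'}|Au_0-u_0|\,dx+2\omega(\delta)+\frac C\delta\int_0^T\!\!\int_{-R'}^{R'}E\,dx\,dt.
\end{equation}

\noindent{\sc Step 2:} we pass to the limit. Theorem~\ref{t:osc} with $h=\ee z$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{e:E}
\int_0^T\!\!\int_{-R'}^{R'}E\,dx\,dt\le C_{T,R}\int_0^\infty\gamma(z)\min\{1,\ee^{1/4}\sqrt z\}\,dz,
\end{equation}
which vanishes as $\ee\to0^+$. Also, $Au_0\to u_0$ in $L^1_\loc$. Hence $\limsup_{\ee\to0^+}e_\ee(T,R)\le2\omega(\delta)$. The set $\{\bar u(t,\cdot):t\le T\}$ is compact in $L^1_\loc$, so $\omega(\delta)\to0$ as $\delta\to0^+$. This proves~\eqref{e:conv}. The weak$^\ast$ convergence of $u_\ee$ follows, because for every $\varphi\in L^1(\R_+\times\R)$
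\[
\Big|\iint(u_\ee-w_\ee)\varphi\,dx\,dt\Big|\le\int_0^\infty\gamma(z)\|\varphi-\varphi^{-\ee z}\|_{L^1}\,dz\longrightarrow0.
\]

\noindent{\sc Step 3:} we prove the rate. If $\TV u_0$ and $m_1$ are finite, then \eqref{e:bv}, \eqref{e:err} and \eqref{e:E} give $e_\ee(T,R)\le(m_1\ee+2\delta)\TV u_0+C_{T,R}\,\ee^{1/4}/\delta$. The choice $\delta=\ee^{1/8}$ yields~\eqref{e:rate}.\qed

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}
In this section we assume \eqref{e:V2} and $\TV u_0<+\infty$, and we set $\beta:=-V'>0$.

\subsection{A dissipation estimate for the density}
The quantity $D$ involves increments of $w$, with a weight that degenerates at vacuum. We now bound the increments of $u$ with no weight. For affine $V$ this can be done with the entropy $u\log u$, compare~\cite{HD}; see also~\cite{CDH} for a related bound for the constant kernel. For nonlinear $V$ we use, in Lagrangian form, the corrected entropy $u\log\big(u\sqrt{\beta(w)}\big)$.

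\begin{proposition}\label{p:F}
Let $F:=\int|u^{\ee z}-u|^2d\mu(z)$. Then $\int_0^t\int_\R F\,dx\,ds\le C\ee\,t\TV u_0$ for all $\ee,t>0$.
\end{proposition}
\begin{proof}
{\sc Step 1:} we show that
\begin{equation}\label{e:Dglob}
\frac12\int_\R|w(t,\cdot)-w_0|^2dx+\int_0^t\!\!\int_\R D\,dx\,ds\le Ct\TV u_0.
\end{equation}
We have $w(t,\cdot)-w_0=\Pi'$ with $\Pi:=-\int_0^tA(uv)\,ds$. Note that $|\Pi|\le\Lambda t$ and, by Lemma~\ref{l:inf}, $\Pi(\pm\infty)=-tf(u_\pm)$. Since $|u_+-u_-|\le\TV u_0$, inequality~\eqref{e:parts} gives
\begin{equation}\label{e:lin}
\limsup_{a\to-\infty,\ b\to+\infty}\Big|\int_a^bg\,[w(t,\cdot)-w_0]\,dx\Big|\le Ct\big(\TV g+\|g\|_{L^\infty}\TV u_0\big)
\end{equation}
for every $g$ of bounded variation. Integrating~\eqref{e:D} we find
\[
\frac12\int_a^b|w(t,\cdot)-w_0|^2dx+\int_0^t\!\!\int_a^bD\,dx\,ds=\int_0^t\big[A(uJ(w))-K(w)\big]_{x=a}^{x=b}\,ds-\int_a^bw_0[w(t,\cdot)-w_0]\,dx.
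\]
By Lemma~\ref{l:inf}, the first term on the right tends to $t[\xi J(\xi)-K(\xi)]_{\xi=u_-}^{\xi=u_+}\le Ct\TV u_0$. We bound the second by~\eqref{e:lin} and obtain~\eqref{e:Dglob}.

\smallskip\noindent{\sc Step 2:} we set $\theta:=\frac12\log\beta$ and prove the pointwise inequality
\begin{equation}\label{e:point}
\frac c\ee F\le CD+u\big[\partial_xv-\theta'(w)M\big]+\frac12\partial_xA\big(\beta(w)u^2\big).
\end{equation}
Write $\Delta g:=g^{\ee z}-g$ and $B:=\beta(w)$. Since $\partial_xv=-B\,Lu$,
\[
\ee\,u\,\partial_xv=-\int Bu\,\Delta u\,d\mu=\frac12\int\Big[B(\Delta u)^2+(u^{\ee z})^2\Delta B-\Delta(Bu^2)\Big]d\mu.
\]
By Taylor's formula, both $-\theta'(w)\Delta v$ and $\frac12\Delta B$ differ from $\frac12\beta'(w)\Delta w$ by at most $C(\Delta w)^2$. So~\eqref{e:w} gives
\[
\ee\,u\,\theta'(w)M\le\int\Big[\frac12u\,u^{\ee z}\Delta B+Cu^{\ee z}(\Delta w)^2\Big]d\mu.
\]
Subtracting, we get
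\[
\ee u\big[\partial_xv-\theta'(w)M\big]+\frac\ee2L(Bu^2)\ge\int\Big[\frac B2(\Delta u)^2+\frac12u^{\ee z}\Delta u\,\Delta B-Cu^{\ee z}(\Delta w)^2\Big]d\mu.
\]
By Young's inequality the integrand is at least $c(\Delta u)^2-Cu^{\ee z}(\Delta w)^2$. Since $(\Delta w)^2\le CH(w,w^{\ee z})$ by~\eqref{e:V2}, we obtain~\eqref{e:point}.

\smallskip\noindent{\sc Step 3:} we integrate~\eqref{e:point} over $\Omega_n:=\{(s,x):0<s<t,\ X(s,-n)<x<X(s,n)\}$ and let $n\to+\infty$. The contribution of $D$ is controlled by~\eqref{e:Dglob}. By Lemma~\ref{l:inf}, that of the last term tends to $\frac t2[\beta(\xi)\xi^2]_{\xi=u_-}^{\xi=u_+}\le Ct\TV u_0$.

For the middle term, write $X$ for $X(t,\cdot)$. By~\eqref{e:flow}, and since $M$ is the derivative of $w$ along the flow,
\[
\iint_{\Omega_n}u\big[\partial_xv-\theta'(w)M\big]dx\,ds=\int_{-n}^nu_0\big[\log X'-\theta(w(t,X))+\theta(w_0)\big]dx.
\]
Set $\Theta:=\theta(w_0)-\theta(w(t,\cdot))$. We apply $\log\xi\le\xi-1$ with $\xi=X'e^{\Theta(X)}$ and change variables. This bounds the last integral by
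\[
\underbrace{\int_{-n}^nu_0\,(X'-1)\,dx}_{T_1}+\underbrace{\int_{X(-n)}^{X(n)}(u_0\circ X^{-1})\,(e^\Theta-1)\,dy}_{T_2}+\underbrace{\int_{-n}^nu_0\big[\theta(w_0)-\theta(w_0\circ X)\big]dx}_{T_3}.
\]
Each term has upper limit at most $Ct\TV u_0$. For $T_1$, use~\eqref{e:parts} with $\Pi(x)=X(x)-x$, which is bounded by $\Lambda t$ and tends to $tV(u_\pm)$ at $\pm\infty$. For $T_2$, note that
\[
e^\Theta-1\le-\theta'(w_0)[w(t,\cdot)-w_0]+C|w(t,\cdot)-w_0|^2.
\]
The quadratic part is controlled by~\eqref{e:Dglob}. The linear part is controlled by~\eqref{e:lin} with $g=(u_0\circ X^{-1})\theta'(w_0)$, for which $\TV g\le C\TV u_0$. Finally, the integrand of $T_3$ is at most $C\int_{x-\Lambda t}^{x+\Lambda t}|w_0'|\,dy$, so $T_3\le Ct\TV u_0$.
\end{proof}

Item i) of Theorem~\ref{t:sharp} now follows. Indeed, $|\ee\,\partial_xw|^2=|\ee Lu|^2\le CF$, which gives the first claim. If $m_1<+\infty$, then the norms in $L^2(]0,T[\,\times\R)$ satisfy
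\[
\|E\|_{L^2}\le\Lambda m_1\ee\|\partial_xw\|_{L^2}\le C\sqrt{\ee\,T\TV u_0},
\]
and we take $\delta=\ee^{1/4}$ in~\eqref{e:err}.

\subsection{Proof of item ii)}
The assumption on $\eta'$ means that the absolutely continuous part $\mu_a$ of $\mu$ is not zero. It enters through the following nonlocal Poincar\'e inequality.

\begin{lemma}\label{l:fou}
Let $\kappa$ be a finite signed measure on $\R_+$ with $\kappa(\R_+)=0$ and $\int z\,d|\kappa|<+\infty$. There is a constant $C_\kappa$, depending only on $\kappa$ and $\eta$, such that
\[
\Big\|\int g^{\ee z}\,d\kappa(z)\Big\|_{L^2}^2\le C_\kappa\int\|g^{\ee z}-g\|_{L^2}^2\,d\mu(z)\qquad\text{for every }g\in L^\infty(\R).
\]
\end{lemma}
\begin{proof}
The function $\sigma(\xi):=\int|e^{i\xi z}-1|^2d\mu_a(z)$ is continuous, and positive for $\xi\ne0$. It has a positive limit at infinity by the Riemann--Lebesgue lemma, and $\liminf_{\xi\to0}\sigma(\xi)/\xi^2>0$ by Fatou's lemma. Thus $\sigma(\xi)\ge c\min\{1,\xi^2\}$. On the other hand, $|\int e^{i\xi z}d\kappa|^2\le C_\kappa\min\{1,\xi^2\}$. For $g\in L^2$ the claim follows from Plancherel's theorem.

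For general $g$, apply it to $g_n(x):=g(x)(1-|x|/n)^+$. We have
\[
\|g_n^{\ee z}-g_n\|_{L^2}\le\|g^{\ee z}-g\|_{L^2}+\ee z\|g\|_{L^\infty}\sqrt{2/n}
\]
and $\int z^2d\mu<+\infty$, so we conclude by Fatou's lemma.
\end{proof}

\noindent{\sc Step 1:} we decompose $w-u$. Let $\Gamma(z):=\int_z^\infty\gamma$. Then $\int_0^\infty\Gamma=m_1$, and $\int_0^\infty z\Gamma(z)\,dz<+\infty$ by the second moment assumption. Set $r:=\int_0^\infty[\Gamma(z)-m_1\gamma(z)]u^{\ee z}dz$. Since $\Gamma(0)=1$ and $\Gamma'=-\gamma$,
\begin{equation}\label{e:dec}
w-u=\ee m_1\partial_xw+\ee\,\partial_xr.
\end{equation}
We combine Proposition~\ref{p:F} with Lemma~\ref{l:fou}. Taking for $\kappa$ the Dirac mass at $0$ minus $\gamma\,dz$ gives~\eqref{e:uw}. Taking $\kappa=(\Gamma-m_1\gamma)\,dz$ and recalling item i) gives
\begin{equation}\label{e:r}
\int_0^t\!\!\int_\R\big[r^2+|\ee\,\partial_xw|^2\big]dx\,ds\le C\ee\,t\TV u_0.
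\end{equation}

\noindent{\sc Step 2:} at a fixed time we estimate the integral of $\mathcal Q(x):=\int Q_{\bar u(y)}(x)\rho_\delta'(x-y)\,dy$. Following an idea of Cockburn and Gremaud~\cite{CG}, we move derivatives onto $\bar u$. Define
\[
\Phi(a,x):=\int|V(a)-V(\bar u(y))|\,\rho_\delta'(x-y)\,dy,\qquad\psi:=\Lambda\,|\partial_x\bar u|\ast|\rho_\delta'|,
\]
where $|\partial_x\bar u|$ is the total variation measure. For $a\in[0,1]$ we have
\begin{equation}\label{e:Phi}
|\Phi|\le\Lambda|\partial_x\bar u|\ast\rho_\delta,\qquad|\partial_x\Phi|\le\psi,\qquad|\partial_a\Phi|\le\frac C\delta,\qquad\|\psi\|_{L^1}\le\frac C\delta\TV u_0.
\end{equation}
In particular, $\sup_a|\Phi(a,\cdot)|$ is integrable and vanishes at infinity. By the definition of $Q_k$,
\[
\mathcal Q(x)=w(x)\Phi(w(x),x)-\int_0^\infty\gamma(z)\,u(x+\ee z)\,\Phi(w(x+\ee z),x)\,dz,
\]
so $\|\mathcal Q\|_{L^1}\le C\TV u_0$. We integrate in $x$ and translate by $\ee z$ in the second term. Since $|\Phi(a,x)-\Phi(a,x-\ee z)|\le\int_{x-\ee z}^x\psi$, we get
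\[
\int_\R\mathcal Q\,dx\le\int_\R(w-u)\,\Phi(w,x)\,dx+\ee m_1\|\psi\|_{L^1}.
\]
We insert~\eqref{e:dec} and integrate by parts. The two resulting terms satisfy
\begin{gather*}
\int_\R\partial_xw\,\Phi(w,x)\,dx=-\int_\R\int_0^{w(x)}\partial_x\Phi(a,x)\,da\,dx\le\|\psi\|_{L^1},\\
\int_\R\partial_xr\,\Phi(w,x)\,dx\le\int_\R|r|\Big(\frac C\delta|\partial_xw|+\psi\Big)dx.
\end{gather*}
Since $|r|\le2m_1$, estimates \eqref{e:r} and \eqref{e:Phi} yield
\begin{equation}\label{e:Q}
\int_0^t\!\!\int_\R\mathcal Q\,dx\,ds\le\frac{C\ee t}\delta\TV u_0+\frac C\delta\int_0^t\!\!\int_\R|r|\,|\ee\,\partial_xw|\,dx\,ds\le\frac{C\ee t}\delta\TV u_0.
\end{equation}

\noindent{\sc Step 3:} we apply Lemma~\ref{l:dou} with $\zeta(x)=\min\{1,(n+1-|x|)^+\}$ and let $n\to+\infty$. By Lemma~\ref{l:inf} and dominated convergence, the first integral in~\eqref{e:dou} tends to $0$. The second tends to the left-hand side of~\eqref{e:Q}. Using~\eqref{e:bv} we conclude that
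\[
\|w(t,\cdot)-\bar u(t,\cdot)\|_{L^1(\R)}\le\Big(m_1\ee+2\delta+\frac{C\ee t}\delta\Big)\TV u_0.
\]
The choice $\delta=\sqrt{\ee t}$ gives~\eqref{e:sharp}.\qed

\subsection{Optimality of \eqref{e:sharp}}\label{ss:opt}
Let $\eta,V$ be as in item ii). Fix $\ee$, $t$ and $k\in\,]0,1[$, take $u_0=k+\alpha\mathbf 1_{]-\infty,0[}$, and let $\alpha\to0^+$. By Proposition~\ref{p:wp}, $(u-k)/\alpha$ takes values in $[0,1]$. At each time it converges weakly$^\ast$ to the unique bounded solution of
\[
\partial_t\phi+V(k)\partial_x\phi=k\beta(k)L\phi,\qquad\phi(0,\cdot)=\mathbf 1_{]-\infty,0[}.
\]
This solution is $\phi(t,x)=\mathbb P(V(k)t-\ee S>x)$, where $S$ is a compound Poisson variable with L\'evy measure $k\beta(k)(t/\ee)\mu$. The variable $V(k)t-\ee S$ has mean $f'(k)t$ and variance $2m_1k\beta(k)\ee t$. Moreover, $(\bar u(t,\cdot)-k)/\alpha\to\mathbf 1_{]-\infty,f'(k)t[}$. By lower semicontinuity and~\eqref{e:bv},
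\[
\liminf_{\alpha\to0^+}\frac{\|w(t,\cdot)-\bar u(t,\cdot)\|_{L^1}}{\TV u_0}\ge\ee\,\mathbb E|S-\mathbb ES|-m_1\ee.
\]
By the central limit theorem, the right-hand side is at least a positive multiple of $\sqrt{\ee t}$ when $t/\ee$ is large.

\section{Proof of Theorem~\ref{t:const}}\label{s:const}
Here $\mu$ is the Dirac mass at $1$, so that $Lg=(g^\ee-g)/\ee$, where $g^\ee=g(\cdot+\ee)$.

\subsection{Monotonicity of \eqref{e:tve}}
Let $\sigma:=\sign(w^\ee-w)$. By~\eqref{e:w}, $M=u^\ee(v-v^\ee)/\ee$, and hence $\sigma M=|M|$. Recalling that $M=\partial_tw+\partial_xI(w)$, we find
\[
\partial_t|w^\ee-w|+\partial_x\big[\sigma\,(I(w^\ee)-I(w))\big]=\sigma(M^\ee-M)\le|M|^\ee-|M|=\ee\,\partial_xA|M|.
\]
We integrate over $]t_1,t_2[\,\times\,]-n,n[$. By Lemma~\ref{l:inf}, the lateral boundary terms vanish as $n\to+\infty$. So~\eqref{e:tve} is non-increasing. At $t=0$ it is at most $\TV u_0$ by~\eqref{e:bv}.

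\subsection{Comparison with affine functions}
As in~\cite{KP}, we consider the primitive of $u$. Let $U$ be the Lipschitz function with $\partial_xU=u$, $\partial_tU=-uv$ and $U(0,0)=0$. Note that $LU=w$.

\begin{lemma}\label{l:comp}
Let $Z$ be locally Lipschitz continuous and bounded from above on $[t_0,t_1]\times\R$. Assume that $\partial_tZ+\lambda\partial_xZ\le a\,LZ$ a.e., where $\lambda\in\R$ and $0\le a(t,x)\le\Lambda$. If $Z(t_0,\cdot)\le0$, then $Z\le0$.
\end{lemma}
\begin{proof}
Let $d(t):=\sup_xZ^+(t,x)$. Then $\partial_tZ^++\lambda\partial_xZ^+\le\Lambda d/\ee$ a.e. Hence $d(t)\le\Lambda\ee^{-1}\int_{t_0}^td(s)\,ds$, and $d\equiv0$.
\end{proof}

For the rest of the section $\ee\le1/2$ and $h:=2\ee|\log\ee|$, so that $\ee\le h\le1$.

\begin{lemma}\label{l:aff}
Let $\ell$ be an affine function with slope $k\in[0,1]$, and let $0<\tau\le h/(6\Lambda)$. If $U(t_0,\cdot)\le\ell$ on $[x_0-h,x_0+h]$, then $U(t_0+\tau,x_0)\le\ell(x_0)-\tau f(k)+2\ee^2$. If $U(t_0,\cdot)\ge\ell$ on that interval, then $U(t_0+\tau,x_0)\ge\ell(x_0)-\tau f(k)-2\ee^2$.
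\end{lemma}
\begin{proof}
The function $Z:=U-\ell+(t-t_0)f(k)$ satisfies $LZ=w-k$ and
\[
\partial_tZ+V(k)\partial_xZ=u[V(k)-v]=a\,LZ\qquad\text{for some }a\text{ with }0\le a\le\Lambda.
\]
In the first case $Z(t_0,x)\le(|x-x_0|-h)^+$, because $|\partial_xZ|\le1$. Let
\[
W(t,x):=2\ee\,e^{[3\Lambda(t-t_0)-h]/\ee}\cosh\frac{x-x_0}\ee.
\]
Then $Z\le W$ at time $t_0$. Since $|\partial_xW|\le W/\ee$ and $LW\le2W/\ee$, we have $\partial_tW+V(k)\partial_xW\ge a\,LW$. Lemma~\ref{l:comp}, applied to $Z-W$, gives $Z(t_0+\tau,x_0)\le2\ee e^{-h/(2\ee)}=2\ee^2$. In the second case we argue with $-Z$.
\end{proof}

\subsection{Proof of the convergence rate \eqref{e:log}}
Let $\mathcal Y$ be the set of Lipschitz functions $Y:\R\to\R$ with $0\le Y'\le1$. Let $S_t:\mathcal Y\to\mathcal Y$ be the viscosity solution operator of $\partial_tY+f(\partial_xY)=0$. We use three classical facts; see~\cite{KR} and \cite[\S3]{KP} for the first two, and~\cite{BE} for the third, which is Hopf's formula.
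\begin{itemize}
\item[(a)] $\partial_xS_tY$ is the entropy solution with datum $Y'$.
\item[(b)] If $Y\le\hat Y$ on $[x-\Lambda t,x+\Lambda t]$, then $S_tY(x)\le S_t\hat Y(x)$.
\item[(c)] If $Y$ is concave, then $S_tY(x)=\inf\{\ell(x)-tf(\ell'):\ell\text{ affine},\ \ell\ge Y\}$. If $Y$ is convex, the same holds with the supremum over $\ell\le Y$. In both cases the slopes $\ell'$ lie in $[0,1]$.
\end{itemize}

We construct an approximate solution of the local problem whose derivative has bounded variation, and we steer it so that it stays within distance $Ch$ of $U$. The feedback is reminiscent of extremal aiming in differential games~\cite{KS}.

\smallskip\noindent{\sc Step 1:} we describe the construction. Fix $t\in\,]0,T]$ and set $N:=\lceil6\Lambda t/h\rceil\le C_{T,R}/h$, $\tau:=t/N$ and $U_n:=U(n\tau,\cdot)$. We call \emph{windows} the intervals $[2(j-1)h,2(j+1)h]$, $j\in\mathbb Z$. Those with $j$ even tile $\R$, and so do those with $j$ odd. Every interval of length $2h$ lies in a window.

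Let $Y_0:=U_0$. Given $Y_n\in\mathcal Y$, call a window \emph{positive} if $U_n>Y_n$ on all of it, and \emph{negative} if $U_n<Y_n$ on all of it. Positive and negative windows do not meet. First, replace $Y_n$ by its concave envelope on each even positive window, and by its convex envelope on each even negative window. Next, do the same to the resulting function on the odd windows, keeping the labels. Call the outcome $\tilde Y_n$, and set $Y_{n+1}:=S_\tau\tilde Y_n$.

An envelope agrees with the original function at the ends of the window, and it is affine on each component of the set where the two differ. So each of the two operations replaces the derivative by its mean values on disjoint intervals of length at most $4h$. In particular, $\tilde Y_n\in\mathcal Y$ and $|\tilde Y_n-Y_n|\le8h$. Such averaging does not increase the total variation, so (a) gives
\begin{equation}\label{e:tvY}
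\TV Y_n'\le\TV u_0\qquad\text{for every }n.
\end{equation}

\noindent{\sc Step 2:} we prove by induction that
\begin{equation}\label{e:track}
\|U_n-Y_n\|_{L^\infty}\le b_n:=16h+2n\ee^2.
\end{equation}
The case $n=0$ is clear. Assume~\eqref{e:track}. We claim that for every window there is a concave $\Psi\in\mathcal Y$ with
\[
U_n-b_n\le\Psi\le\tilde Y_n\qquad\text{on the window}.
\]
If the window is positive, let $\Psi$ be the concave envelope of $Y_n$ on it, extended with slope $1$ to the left and slope $0$ to the right. On this window both operations can only raise the function, and one of them takes the concave envelope. Hence $Y_n\le\Psi\le\tilde Y_n$ there. If the window is not positive, then $U_n\le Y_n$ at one of its points. So $U_n\le Y_n+4h\le\tilde Y_n+12h$ on the window. Since $\tilde Y_n$ oscillates by at most $4h$ there, we can take for $\Psi$ the minimum of $\tilde Y_n$ on the window. This proves the claim.

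Now fix $x_0$, a window containing $[x_0-h,x_0+h]$, and the corresponding $\Psi$. For every affine $\ell\ge\Psi$, Lemma~\ref{l:aff} applied to $\ell+b_n$ gives $U_{n+1}(x_0)\le\ell(x_0)-\tau f(\ell')+b_{n+1}$. By (c) and (b),
\[
U_{n+1}(x_0)\le S_\tau\Psi(x_0)+b_{n+1}\le Y_{n+1}(x_0)+b_{n+1}.
\]
The lower bound is symmetric, with negative windows and convex functions. This proves~\eqref{e:track}. Note that $b_N\le C_{T,R}\,h$.

\smallskip\noindent{\sc Step 3:} we show that
\begin{equation}\label{e:Yu}
\|Y_N'-\bar u(t,\cdot)\|_{L^1(\R)}\le C_{T,R}\sqrt h\,\TV u_0.
\end{equation}
Let $\mathcal G(g,\bar g):=\iint|g(x)-\bar g(y)|\rho_\delta(x-y)\,dx\,dy$. By $L^1$ contraction and translation invariance, $\mathcal G$ does not increase when both arguments evolve as entropy solutions. Suppose next that $g$ is replaced by its mean $\langle g\rangle$ on an interval $]x_1,x_2[$ of length at most $4h$. By Jensen's inequality, $\int_{x_1}^{x_2}\big(|\langle g\rangle-k|-|g-k|\big)dx\le0$ for every $k$. Hence $\mathcal G$ increases by at most
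\[
\int_{x_1}^{x_2}|\langle g\rangle-g(x)|\int_\R|\rho_\delta(x-y)-\rho_\delta(x_1-y)|\,dy\,dx\le\frac{Ch^2}\delta\TV\big(g;\,]x_1,x_2[\big).
\]
We sum over the intervals and over the $2N$ operations. Since $\mathcal G(u_0,u_0)\le\delta\TV u_0$, the left-hand side of~\eqref{e:Yu} is at most $(2\delta+CNh^2/\delta)\TV u_0$. We choose $\delta=\sqrt h$.

\smallskip\noindent{\sc Step 4:} we compare $w(t,\cdot)$ with $Y_N'$. Let $Z:=U_N-Y_N$ and $p:=LZ=w(t,\cdot)-AY_N'$. Then $|p|\le1$. The bound on~\eqref{e:tve}, together with \eqref{e:bv} and \eqref{e:tvY}, gives $\|Lp\|_{L^1}\le2\TV u_0$. Since
\[
p^2=p\,LZ=L(Zp)-Z^\ee Lp=\partial_xA(Zp)-Z^\ee Lp,
\]
estimate~\eqref{e:track} yields
\[
\int_{-R}^Rp^2\,dx\le2\|Z\|_{L^\infty}(1+\TV u_0)\le C_{T,R}\,h\,(1+\TV u_0).
\]
Finally, write $w(t,\cdot)-\bar u(t,\cdot)=p+[AY_N'-Y_N']+[Y_N'-\bar u(t,\cdot)]$. We estimate the three terms by the Cauchy--Schwarz inequality, \eqref{e:bv} and \eqref{e:Yu}, respectively, and obtain~\eqref{e:log}.\qed

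\section{Proof of Theorem~\ref{t:cex}}\label{s:cex}
Drivers in this example move at full speed as soon as $w\le1/2$. As a result, the queue is released in platoons of length $\ee/2$ that never spread out. We detect them through the function $U$ of \S\ref{s:const}.

\smallskip\noindent{\sc Step 1:} we identify the local solution. The flux $f(a)=\min\{a,2a(1-a)\}$ is concave on $[0,1]$. Its one-sided derivatives at $1/2$ are $1$ and $0$. Hence $\bar u(t,x)=1/2$ for $0<x<t$.

\smallskip\noindent{\sc Step 2:} we pass to a moving frame. Let $Z(t,\xi):=U(t,\xi+t)-\xi/2$. Then $Z(0,\xi)=-|\xi|/4$ and, with $u,v,w$ evaluated at $(t,\xi+t)$,
\[
\partial_\xi Z=u-\tfrac12,\qquad LZ=w-\tfrac12,\qquad\partial_tZ=u(1-v)=2u\,(LZ)^+.
\]
The $\ee$-periodic function $Z_\infty(\xi):=-\frac14\operatorname{dist}(\xi,\ee\mathbb Z)$ satisfies $LZ_\infty=0$ and $Z(0,\cdot)\le Z_\infty$, with equality on $[-\ee/2,\ee/2]$. Lemma~\ref{l:comp} gives $Z\le Z_\infty$. Since $\partial_tZ\ge0$, we have $Z(t,\cdot)=Z_\infty$ on $[-\ee/2,\ee/2]$ for every $t$.

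\smallskip\noindent{\sc Step 3:} we show that the periodic pattern spreads to the left. For $|\xi|\le\ee/2$ and $n\ge0$, set $z_n(t):=Z_\infty(\xi)-Z(t,\xi-n\ee)$. Then $z_0\equiv0$ and $0\le z_n\le n\ee/4$. By Proposition~\ref{p:wp}, $u\ge1/4$, so $\partial_tZ\ge\frac12LZ$. Thus, for a.e.\ $\xi$,
\[
z_n'\le\frac{z_{n-1}-z_n}{2\ee}\qquad\text{for }n\ge1.
\]
The sum $\Sigma:=\sum_{n\ge1}2^{-n}z_n$ therefore satisfies $\Sigma'\le-\Sigma/(4\ee)$ and $\Sigma(0)\le\ee/2$. It follows that $z_n(t)\le\ee\,2^{n-1}e^{-t/(4\ee)}$. Using this for $n\le1+t/(4\ee)$, and the continuity of $Z$, we get
\[
|Z(t,\cdot)-Z_\infty|\le\ee\,(2/e)^{t/(4\ee)}\qquad\text{on }[-t/4,0].
\]

\noindent{\sc Step 4:} we conclude. The interval $[-t/4,0]$ contains $\lfloor t/(2\ee)\rfloor$ intervals of the form $[j\ee/2,(j+1)\ee/2]$, $j\in\mathbb Z$. Across each of them $Z_\infty$ changes by $\ee/8$. Therefore
\[
\int_{3t/4}^t|u_\ee-\bar u|(t,x)\,dx=\int_{-t/4}^0|\partial_\xi Z(t,\xi)|\,d\xi\ge\Big\lfloor\frac t{2\ee}\Big\rfloor\Big(\frac\ee8-2\ee\,(2/e)^{t/(4\ee)}\Big),
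\]
and the right-hand side tends to $t/16$ as $\ee\to0^+$. By Theorem~\ref{t:conv}, a strong limit of $u_{\ee_n}$ could only be $\bar u$. Fatou's lemma in $t$ rules this out.\qed

\end{document}
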